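\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\keywords{Program extraction, modified realizability, state monad, continuous functionals, Kleene computability}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathrm{Nat}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\el}{\mathrm{EL}}
\newcommand{\rca}{\mathrm{RCA}}
\newcommand{\wwkl}{\mathrm{WWKL}}
\newcommand{\str}{\mathrm{ST}_R}
\newcommand{\ct}{\mathsf{Ct}}
\newcommand{\tot}{\mathrm{Tot}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\get}{\mathsf{get}}
\newcommand{\sset}{\mathsf{set}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\llet}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\follows}{\mathrel{\triangleright}}
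\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}

\begin{document}

\title[Proofs need stateful programs]{Proofs need stateful programs:\\ One register captures the provably total functionals of all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The provably total functions of arithmetic are those definable in G\"odel's System $\T$, but this characterisation fails for functionals of type three. We show that what is missing is state. At every finite type, a continuous functional is provably total in classical or in intuitionistic elementary analysis precisely when it is computed by a program of System $\T$ with a single integer register. The register cannot be replaced by any finite set of total continuous functionals: For every $k\geq 3$ there is such a program of type $k$ whose functional is not computable by Kleene's schemes S1--S9, even relative to an arbitrary continuous functional of lower type. Finally, we add a stream of coin tosses to the state, and prove that at type three the resulting programs compute exactly the functionals that are provably total using weak weak K\"onig's lemma.
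\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Program extraction gives an exact account of what arithmetic can prove to terminate. A function on the natural numbers is provably total if and only if it is definable in G\"odel's System $\T$, and the same holds for functionals of type two \cite{kreisel59,troelstra73}. This is a principal reason for regarding a pure functional language as the natural target of extraction.

At type three the correspondence breaks down. Given $F$, $f$ and $g$ with $Ff\neq Fg$, one can find the first point at which $f$ and $g$ differ. Very weak theories prove that this search terminates when $F$ is continuous, but Howard \cite{howard73} showed that no term of $\T$ performs it. It is therefore natural to ask which language does for all finite types what $\T$ does for the first two.

Imperative languages have been proposed as targets of extraction for a different reason, namely that many algorithms are best expressed in them \cite{bsw14}. Powell \cite{powell24} sets up a call-by-value calculus with an abstract global state for this purpose, and interprets it in a pure metatheory through the state monad. He suggests that the state could record how an extracted program queries its environment, that bar recursion could be recast in terms of while loops, and that a state consisting of coin tosses could connect proofs with probabilistic programs. Since the monad translates state away, one might expect it to have no effect on which functionals can be extracted.

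In this paper we show that it has a decisive effect. We instantiate Powell's calculus with one register holding a natural number. Our main result, Theorem \ref{thm:main}, is that at every finite type the Kleene--Kreisel functionals computed in this calculus are exactly the provably total ones, whether the proof is intuitionistic or classical. Theorem \ref{thm:necessary} shows that no finite set of total continuous constants achieves the same, even if $\T$ is replaced by the whole of Kleene's S1--S9. In particular, some constructively provable functional of type three is beyond $\T$ with unbounded search and Spector's bar recursion at all types, although the latter interprets full classical analysis. Theorem \ref{thm:coins} then gives a precise form to the conjectured link with probabilistic computation: At type three, coin tosses correspond exactly to weak weak K\"onig's lemma, the basic axiom of measure theory in reverse mathematics.

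The observation that references compute moduli of continuity at type two is due to Longley \cite{longley99}, and has been used to realize continuity principles in type theory \cite{cohen-rahli23}. Monadic translations that produce such moduli from the syntax of a term are studied in \cite{powell20,xu26}. It is also known that computable functionals need not be Kleene computable, the standard examples being Tait's fan functional and the Gandy--Hyland functional \cite{gandy-hyland77}, and Normann \cite{normann80,normann81} showed that they are not generated by functionals of bounded type. The usual totality proofs for the two standard examples use compactness or bar induction. Theorem \ref{thm:necessary} strengthens Normann's result by locating the same phenomenon among functionals whose totality needs only ordinary induction. Weak weak K\"onig's lemma has been linked to Las Vegas computation in the Weihrauch degrees \cite{bgh15}, where there is no restriction on the recursion used by an algorithm.

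Several of our tools are borrowed. We represent continuous functionals in the manner of Ershov \cite{ershov77}, with a version of the usual density argument \cite{kreisel59,berger93}. Classical logic is eliminated by the forcing translation of Coquand and Hofmann \cite{coquand-hofmann99} and Avigad \cite{avigad00}. The lower bound starts from Tait's method of perturbing a Kleene computation, and the probabilistic result from the model of Yu and Simpson \cite{yu-simpson90} built from a random real. The main new idea is to read the register as a \emph{clock}, which records how much information about the inputs a computation has needed. We show that in all finite types, the state monad translation of a program then carries the same information as a code for its denotation together with a modified realizer of the statement that this code is total.

We should be clear about the scope of these results. The inputs to our programs are state-passing \emph{implementations} (Definition \ref{def:impl}). These include all terms of $\T$ with oracles and all extracted programs, and every continuous functional has one. To pass from a program back to a proof we assume that it is correct on all implementations, and it is only at type three that we show correctness on pure terms to be enough. The lower bound concerns total primitives, and so is compatible with Normann's theorem that every computable functional is definable in the partial language PCF \cite{normann00}. We make no claims about efficiency.

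\subsubsection*{Overview of the paper}

The technical development is organised as follows:\medskip
\begin{itemize}
\item We define provable totality (Section \ref{sec:logic}) and the calculus $\str$ (Section \ref{sec:calculus}).\smallskip
\item We extract programs from proofs (Section \ref{sec:extraction}) and recover proofs from programs (Section \ref{sec:converse}). As a by-product, every computable functional needs only one while loop.\smallskip
\item We show that pure functionals cannot replace the register (Section \ref{sec:necessary}).\smallskip
\item We extend the characterisation to probabilistic programs (Section \ref{sec:coins}).\medskip
\end{itemize}
Open questions are collected in Section \ref{sec:future}.

\section{The systems $\el$ and $\rca$: Provable totality in all finite types}
\label{sec:logic}

Finite types are built from $\nat$ using $\times$ and $\to$. The pure types are $0:=\nat$ and $k+1:=k\to\nat$. Every type of level at most $k$ is a retract of $k$ via terms of $\T$, so we state our results for pure types.

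We write $\ct_X$ for the Kleene--Kreisel continuous functionals of type $X$, each of which is represented by functions $\N\to\N$ called its associates. A functional is \emph{computable} if it has a recursive associate. We write $x_n\to x$ if there are associates of the $x_n$ that converge pointwise to an associate of $x$, so that a convergent sequence of numbers is eventually constant. Then $\ct_{X\to Y}$ consists of all sequentially continuous maps $\ct_X\to\ct_Y$, and $f_n\to f$ holds precisely when $f_n(x_n)\to f(x)$ for all $x_n\to x$. For these facts see \cite{normann80,longley-normann15}.

Elementary analysis $\el$ is intuitionistic arithmetic with variables for numbers and functions, explicit and primitive recursive definitions of functions, induction for all formulas, and the choice schema
\begin{equation*}
\forall x\,\exists y\, A(x,y)\Rightarrow\exists\alpha\,\forall x\, A(x,\alpha(x)) \qquad\mbox{for quantifier-free $A$.}
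\end{equation*}
Adding the law of excluded middle gives $\rca$, the version with function variables of $\mathrm{RCA}_0$ plus full induction. We use two standard facts from \cite{troelstra73}. Firstly, modified realizability assigns to each theorem of $\el$ a realizing term of $\T$, and we interpret such terms in $\ct$. Secondly, $\rca$ proves that the hereditarily extensional associates form a model of $\T$. In particular, each closed term of $\T$ has a recursive associate which is provably an associate of the right type.

\subsection{Chains of finite approximations}

Let $D_0:=\N$, ordered discretely, and let $D_{k+1}$ be the domain of Scott continuous maps $D_k\to\N_\bot$. All numbers are total, and $d\in D_{k+1}$ is total if $d(e)\neq\bot$ for all total $e$. By Ershov's theorem \cite{ershov77}, each total $d\in D_k$ \emph{determines} a functional $\bar d\in\ct_k$, where $\bar d(\bar e)=d(e)$, and every element of $\ct_k$ arises in this way.

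For $k\geq 1$ we define projections $p_n:D_k\to D_k$ with finite image $D^n_k$. For $k=1$, let $p_n(d)(x):=d(x)$ if both $x$ and $d(x)$ are numbers below $n$. For $k>1$, let $p_n(d)(e):=d(p_ne)$ if this is a number below $n$. In all other cases the value is $\bot$. The $p_n$ increase with $n$, and their supremum is the identity. Setting $D^n_0:=\{0,\ldots,n-1\}$, we can identify $D^n_{k+1}$ with the set of monotone tables $D^n_k\to\{\bot,0,\ldots,n-1\}$. Tables are coded by numbers, and all the basic operations on them are primitive recursive.

\begin{defi}
A \emph{chain} of type $k\geq 1$ is an increasing sequence $\alpha$ with $\alpha(n)\in D^n_k$ for all $n$. A \emph{finite chain} is a nonempty initial segment of a chain. We define formulas
\begin{equation*}
\begin{aligned}
\tot_1(\alpha)&:\equiv\forall x\,\exists n\,(\alpha(n)(x)\neq\bot)\\
\tot_{k+1}(\alpha)&:\equiv\forall\beta\,(\tot_k(\beta)\Rightarrow\exists n\,(\alpha(n)(\beta(n))\neq\bot)).
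\end{aligned}
\end{equation*}
\end{defi}
Quantifiers over chains are ordinary function quantifiers, since any function can be read as a chain by repeating the previous entry in place of each illegal one. Every $d\in D_k$ is the supremum of the chain $(p_nd)_n$. Hence $\tot_k(\alpha)$ holds exactly when the supremum of $\alpha$ is total, and we then write $\bar\alpha$ for the functional it determines.

\begin{defi}
A functional $\Phi\in\ct_k$ is \emph{provably total} in a theory if $\Phi=\bar\gamma$ for a primitive recursive chain $\gamma$ such that the theory proves $\tot_k(\gamma)$.
\end{defi}

Nothing depends on our use of chains instead of associates. The proof of Ershov's theorem gives recursive translations in both directions between total chains and associates. It is an induction on $k$ which relies only on the density lemma below, and for each fixed $k$ it can be carried out in $\rca$.

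\subsection{Density and moduli}

\begin{lem}[Density]
\label{lem:density}
For each $k\geq 1$ there is a primitive recursive operation extending every finite chain $s$ of type $k$ to a chain $s^+$, such that $\el\vdash\forall s\,\tot_k(s^+)$.
\end{lem}

For $c\in D^n_k$ we write $z_{n,c}$ for the chain $(\bot,\ldots,\bot,c)^+$ with $z_{n,c}(n)=c$. If $k=0$ it denotes the constant sequence $c$.

\begin{proof}
Let $u=s(n)$ be the last entry of $s$. At type $1$, for $m>n$ we obtain $s^+(m)$ from $u$ by filling the undefined places below $m$ with $0$.

At type $k+1$, call $x\in D^m_k$ \emph{decided at $m$} if $x(z_{n,c}(m))\neq\bot$ for all $c\in D^n_{k-1}$. For such an $x$, the tables $a\in D^n_k$ which satisfy $a(c)\sqsubseteq x(z_{n,c}(m))$ for all $c$ are closed under pointwise joins, so there is a greatest one $a_x$. They include $p_nx$, and therefore $u(x)\sqsubseteq u(a_x)$. For $m>n$ define
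\begin{equation*}
s^+(m)(x):=\begin{cases}
u(x) & \mbox{if $x$ is not decided at $m$,}\\
u(a_x) & \mbox{if $x$ is decided at $m$ and $u(a_x)\neq\bot$,}\\
0 & \mbox{otherwise.}
\end{cases}
\end{equation*}
If $x$ is decided at $m$, then every $x'\sqsupseteq x$ is decided at every $m'\geq m$, and $a_{x'}=a_x$. So these tables are monotone, increase with $m$ and extend $u$. Finally, suppose that $\tot_k(\beta)$. The finitely many $z_{n,c}$ are total by the induction hypothesis. Taking a maximum, we find $m>n$ such that $\beta(m)$ is decided at $m$, and then $s^+(m)(\beta(m))\neq\bot$.
\end{proof}

We call a modified realizer of $\tot_k(\alpha)$ a \emph{modulus} for $\alpha$. Explicitly, $M$ is a modulus for a chain $\alpha$ of type $1$ if $\alpha(Mx)(x)\neq\bot$ for all $x$. It is a modulus for a chain $\alpha$ of type $k+1$ if
\begin{equation*}
\alpha(n)(\beta(n))\neq\bot\quad\mbox{for $n:=M\beta N$}
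\end{equation*}
whenever $N$ is a modulus for $\beta$. By Lemma \ref{lem:density}, a term of $\T$ computes a modulus for $s^+$ from $s$.

\section{The system $\str$: System $\T$ with one register}
\label{sec:calculus}

\subsection{Programs and their monadic semantics}

The calculus $\str$ is System $\T$, evaluated call-by-value from left to right, together with constants $\get$ and $\sset$ which read and overwrite one global register. It is an instance of the arithmetical calculus of \cite{powell24}, and we use the semantics given there with the type of states taken to be $\nat$. Types are translated by
\begin{equation*}
[\nat]:=\nat\qquad [X\times Y]:=[X]\times[Y]\qquad [X\to Y]:=[X]\to\nat\to[Y]\times\nat
\end{equation*}
and a term $t:X$ is translated to a term $[t]:\nat\to[X]\times\nat$ of pure $\T$, which takes the initial content $\pi$ of the register to a result and the final content. For example,
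\begin{equation*}
[\lambda x.t]\pi:=\pair{\lambda x.[t],\pi}\qquad [\get]\pi:=\pair{\pi,\pi}\qquad [\sset]\pi:=\pair{\lambda x,\pi'.\pair{0,x},\pi}
\end{equation*}
and $[ts]\pi:=fa\pi_2$ for $\pair{f,\pi_1}:=[t]\pi$ and $\pair{a,\pi_2}:=[s]\pi_1$. Pairs and the recursor thread the register through their components in the same way. The unit type, sums and controlled loops of \cite{powell24} also translate into $\T$, and could be included without changing the class of functionals computed.

A \emph{program} is a closed term $P:X$, and its \emph{value} $|P|\in\ct_{[X]}$ is the first component of $[P]0$. If $P:k+1$ and $a\in\ct_{[k]}$, we say that $P$ \emph{returns} $v$ on $a$ if $|P|\,a\,0$ has first component $v$. We use $\mathsf{let}$ and sequential composition as abbreviations.

\begin{exa}[Observing a computation]
\label{ex:modulus}
The following is essentially the program of \cite{longley99}:
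\begin{equation*}
\begin{aligned}
\mathsf{use}:=\lambda F,\alpha.\ &\llet{\pi}{\get}\sset\,0;\ F(\lambda i.\ \sset(\max(\get,i+1));\ \alpha\,i);\\
&\llet{n}{\get}\sset\,\pi;\ n.
\end{aligned}
\end{equation*}
For pure $F$ and $\alpha$ it returns a strict upper bound on the positions of $\alpha$ inspected by $F$. Its result depends on how $F$ is written, and not just on the functional that $F$ denotes. This is why the translation into $\T$ does not make state redundant: The translated program receives an argument of type $[2]$ rather than $2$.
\end{exa}

We will construct programs by writing down their translations. This is justified by a simple form of monadic reflection \cite{filinski94}. Say that $y\in\ct_{[X]}$ \emph{mirrors} $x\in\ct_X$ as follows. At $\nat$ this is equality, and at products it is defined componentwise. At function types it means that whenever $y'$ mirrors $x'$, for every $\pi$ we have $yy'\pi=\pair{z,\pi}$ for some $z$ that mirrors $xx'$. By induction on terms, a closed term of $\T$ run as a program preserves the register, and its value mirrors its usual denotation.

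\begin{lem}
\label{lem:reflection}
There are programs $\up_k:k\to[k]$ and $\down_k:[k]\to k$, which preserve the register, such that $\up_k$ sends each $x\in\ct_{[k]}$ to a value mirroring $x$, and $\down_k$ sends each value mirroring $x$ to $x$. Hence every closed term of $\T$ of type $[k]$ denotes the value of a program of type $k$.
\end{lem}

\begin{proof}
For $k=0$ both programs are the identity. We then define
\begin{equation*}
\begin{aligned}
\up_{k+1}&:=\lambda f,y,\pi.\ \llet{\pi_0}{\get}\sset\,\pi;\ \llet{v}{f(\down_k\,y)}\\
&\hspace{6em}\llet{\pi_1}{\get}\sset\,\pi_0;\ \pair{v,\pi_1}\\
\down_{k+1}&:=\lambda g,x.\ \llet{\pair{v,\pi_1}}{g\,(\up_k\,x)\,\get}\sset\,\pi_1;\ v.
\end{aligned}
\end{equation*}
If $y$ mirrors $x$, the first program returns $fx\pi$ and restores the register. If $g$ mirrors $f$, the body of the second, started with register $\pi$, ends with result and register $fx\pi$. The claims follow by extensionality. For the last statement, apply $\down_k$ to the given term.
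\end{proof}

\subsection{Implementations}

We now say what it means for a state-passing functional to compute a continuous one. Imagine that information about the inputs becomes available over time. A computation should return its result, and advance the register to the first time at which enough information was available to justify that result.

\begin{defi}
\label{def:impl}
A \emph{schedule} of type $k$ is an increasing sequence $d=(d_n)$ in $D_k$. For $a\in\ct_{[k]}$ we define $a\follows d$ by induction on $k$:\medskip
\begin{itemize}
\item at type $0$, $a\follows d$ if $d_n=a$ for all $n$,\smallskip
\item at type $k+1$, $a\follows d$ if whenever $b\follows e$ there are numbers $v,t$ such that
\begin{equation*}
ab\pi=\pair{v,\max(\pi,t)}\ \mbox{ for all $\pi$}\qquad\mbox{and}\qquad d_n(e_n)=\begin{cases}\bot & \mbox{if $n<t$}\\ v&\mbox{if $n\geq t$.}\end{cases}
\end{equation*}
\end{itemize}
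We say that $a$ \emph{implements} $x\in\ct_k$ if $a\follows d$ for a schedule whose supremum is total and determines $x$. A program $P$ \emph{computes} $\Phi\in\ct_{k+1}$ if, for all $x$, it returns $\Phi(x)$ on every implementation of $x$.
\end{defi}

Every chain is a schedule. If $|P|$ implements $\Phi$ then $P$ computes $\Phi$, by continuity of application. The next result shows that a pure program is an implementation as it stands.

\begin{prop}
\label{prop:pure}
Let $t:k$ be a closed term of $\T$, possibly with constants for arbitrary functions $\N\to\N$. Then $|t|$ implements the functional denoted by $t$.
\end{prop}

\begin{proof}
Consider the call-by-value domain semantics $V_\nat:=\N$, $V_{X\times Y}:=V_X\times V_Y$ and $V_{X\to Y}:=[V_X\to(V_Y)_\bot]$, in which $V_k=D_k$. We extend $\follows$ to all types, componentwise at products. For $m$ of type $\nat\to[X]\times\nat$ and an increasing sequence $c$ in $(V_X)_\bot$, write $m\follows' c$ if there are $v\follows d$ and a number $r$ such that $m\pi=\pair{v,\max(\pi,r)}$ for all $\pi$, while $c_n=\bot$ for $n<r$ and $c_n=d_n$ for $n\geq r$. At function types, let $a\follows d$ if $ab\follows'(d_n(e_n))_n$ whenever $b\follows e$.

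Returning a value respects these relations with time $r=0$, as does applying a first-order constant. So does sequencing: If the two computations have times $r$ and $r'$, their composite advances the register to $\max(r,r')$, and the strict composite of their denotations is defined from exactly that time on. The translation of every term is built from these operations and abstraction, where for the recursor we use induction on the numerical argument. It follows by induction on terms that $|t|\follows d$, where $d$ is the constant schedule at the domain denotation of $t$. This denotation is total and determines the functional denoted by $t$, by the usual logical relation between the two models.
\end{proof}

\section{Extracting stateful programs from proofs}
\label{sec:extraction}

\subsection{From implementations to moduli and back}

The following lemma is the central step. It says that, up to terms of $\T$, an implementation is the same thing as a chain with a modulus.

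\begin{lem}
\label{lem:key}
For each $k\geq 1$ there are closed terms $\code_k$, $\md_k$ and $\run_k$ of $\T$ such that:
\begin{enumerate}
\item if $a\follows d$, then $\code_k\,a$ is the chain $(p_nd_n)_n$ and $\md_k\,a$ is a modulus for it,
\item if $M$ is a modulus for the chain $\beta$, then $\run_k\,\beta M\follows\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For a pair of numbers, let $\pair{v,t}|_n$ be $v$ if $v<n$ and $t\leq n$, and $\bot$ otherwise. We use induction on $k$. At type $1$ we set
\begin{equation*}
(\code_1\,a)(n)(x):=(ax0)|_n\ \mbox{ for $x<n$,}\qquad \md_1\,a\,x:=\max(x+1,v+1,t)
\end{equation*}
where $\pair{v,t}:=ax0$. We also set $\run_1\,\beta Mx\pi:=\pair{\beta(t)(x),\max(\pi,t)}$, where $t\leq Mx$ is least with $\beta(t)(x)\neq\bot$. Both claims are immediate. The three terms at type $k+1$ are as follows.\medskip
\begin{itemize}

\item ($\code$) For $c\in D^n_k$ let $b_{n,c}$ be the result of applying $\run_k$ to $z_{n,c}$ and its modulus. Thus $b_{n,c}\follows z_{n,c}$. Define
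\begin{equation*}
(\code_{k+1}\,a)(n)(c):=(a\,b_{n,c}\,0)|_n.
\end{equation*}
Suppose that $a\follows d$ and $a\,b_{n,c}\,0=\pair{v,t}$. Since $z_{n,c}(n)=c$, the value $d_n(c)$ is $v$ if $t\leq n$ and $\bot$ otherwise. So the table we have defined is $p_nd_n$.\medskip

\item ($\md$) Let $\md_{k+1}\,a\,\beta N:=\max(v+1,t)$, where $\pair{v,t}:=a\,(\run_k\,\beta N)\,0$. Suppose that $a\follows d$ and that $N$ is a modulus for $\beta$, and let $n$ be this number. Then $\run_k\,\beta N\follows\beta$, so $d_n(\beta(n))=v$. Since $\beta(n)\in D^n_k$ and $v<n$, we obtain $(p_nd_n)(\beta(n))=v$.\medskip

\item ($\run$) Given $b$, let $\alpha:=\code_k\,b$ and define
\begin{equation*}
\run_{k+1}\,\beta Mb\pi:=\pair{\beta(t)(\alpha(t)),\max(\pi,t)}
\end{equation*}
where $t\leq M\alpha(\md_k\,b)$ is least with $\beta(t)(\alpha(t))\neq\bot$. If $b\follows e$, then $\md_k\,b$ is a modulus for $\alpha$, so this bounded search succeeds. Since $\beta(n)\in D^n_{k+1}$, we have $\beta(n)(e_n)=\beta(n)(p_ne_n)=\beta(n)(\alpha(n))$ for all $n$. Hence $t$ is exactly the time required by Definition \ref{def:impl}.\medskip

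\end{itemize}
All searches are bounded, and we return a default value if a search fails or a table is not monotone. So each definition is given by a term of $\T$.
\end{proof}

The chain $(p_nd_n)_n$ has the same supremum as $d$. So if $a$ implements $x$, then $\code_k\,a$ determines $x$.

\subsection{Eliminating classical logic}

The formulas $\tot_k$ have unbounded logical complexity, so the usual conservation theorems for $\Pi^0_2$ sentences do not apply to them. Nevertheless, density allows us to remove classical logic.

\begin{lem}
\label{lem:classical}
Let $A$ be quantifier-free, possibly with further free variables. If $\rca$ proves $\tot_k(\beta)\Rightarrow\exists n\,A(n,\beta)$, then so does $\el$.
\end{lem}

\begin{proof}
Let MP be Markov's principle $\neg\neg\exists n\,B\Rightarrow\exists n\,B$ for quantifier-free $B$. The theory $\el+\mathrm{MP}$ proves the negative translation of each axiom of $\rca$. By induction on $k$, it also proves that $\tot_k$ is equivalent to its negative translation. So our formula is provable in $\el+\mathrm{MP}$.

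We remove MP following \cite{coquand-hofmann99,avigad00}. Say that a function $q$ \emph{fires}, written $q!$, if $\exists m\,(q(m)\neq 0)$, and write $q\leq q'$ for $q!\Rightarrow q'!$. For atomic $B$, including falsity, let $q\Vdash B$ be $B\vee q!$. Let $\Vdash$ commute with $\wedge$, $\vee$ and the quantifiers, and set
\begin{equation*}
q\Vdash(B\Rightarrow C)\ :\equiv\ \forall q'\geq q\,(q'\Vdash B\Rightarrow q'\Vdash C).
\end{equation*}
This is a Kripke semantics in which a condition that fires forces everything, so it is sound for intuitionistic logic. For quantifier-free $B$, decidability gives $(q\Vdash B)\Leftrightarrow B\vee q!$, and hence the quantifier-free axioms are forced. Induction is forced by induction. Choice is forced by applying choice to $\forall x\,\exists y,m\,(B(x,y)\vee q(m)\neq 0)$. For MP, suppose that $q\Vdash\neg\neg\exists n\,B$, and take $q'$ which fires exactly when $q!\vee\exists n\,B$. Then $q'\geq q$ and $q'\Vdash\neg\exists n\,B$. So $q'$ fires, which means that $q\Vdash\exists n\,B$. Thus $\el$ proves that our formula is forced by every $q$.

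It remains to compute the translation of $\tot_k$. For a chain $\alpha$, let $\alpha_q$ be the chain that agrees with $\alpha$ up to and including the first $m$ with $q(m)\neq 0$, and from then on agrees with $(\alpha(0),\ldots,\alpha(m))^+$. This is primitive recursive in $\alpha$ and $q$, and $\el$ proves:
\begin{enumerate}
\item[(a)] if $q$ fires then $\alpha_q$ is total,
\item[(b)] for each $n$, either $q$ fires or $\alpha_q(n)=\alpha(n)$.
\end{enumerate}
It follows that $\alpha_q$ is total whenever $\alpha$ is. We claim that $\el$ proves
\begin{equation*}
(q\Vdash\tot_k(\alpha))\Leftrightarrow\tot_k(\alpha_q).
\end{equation*}
For $k=1$ the left side is $\forall x\,\exists n\,(\alpha(n)(x)\neq\bot\vee q!)$, and the claim follows from (a) and (b). For $k+1$, by the induction hypothesis the left side is equivalent to
\begin{equation}
\label{eqn:forced}
\forall\beta\,\forall q'\geq q\,\big(\tot_k(\beta_{q'})\Rightarrow\exists n\,(\alpha(n)(\beta(n))\neq\bot\vee q'!)\big).
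\end{equation}
Assume (\ref{eqn:forced}) and let $\beta$ be total. Then so is $\beta_q$, and taking $q':=q$ we find $n$ such that $\alpha(n)(\beta(n))\neq\bot$ or $q$ fires. By (a) and (b), $\alpha_q$ is defined on $\beta$. Conversely, let $\alpha_q$ and $\beta_{q'}$ be total with $q'\geq q$, and take $n$ with $\alpha_q(n)(\beta_{q'}(n))\neq\bot$. By (b), either $q'$ fires or $\alpha(n)(\beta(n))\neq\bot$. This proves the claim, and the lemma follows by taking $q$ to be constantly $0$.
\end{proof}

\begin{thm}[Program extraction]
\label{thm:extraction}
Let $k\geq 1$.
\begin{enumerate}
\item If $\rca\vdash\tot_k(\beta)\Rightarrow\exists n\,A(n,\beta,\rho)$, where $A$ is quantifier-free with only the displayed free variables, then we can extract a closed term $t$ of $\T$ such that $A(ta\rho,\code_k\,a,\rho)$ holds for all implementations $a$ and all $\rho$.
\item If $\rca\vdash\tot_{k+1}(\gamma)$ for a primitive recursive chain $\gamma$, then we can extract a program of $\str$ whose value implements $\bar\gamma$.
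\end{enumerate}
\end{thm}

\begin{proof}
In both cases Lemma \ref{lem:classical} gives a proof in $\el$, and modified realizability gives a realizing term $M$. For (1), set $ta\rho:=M\rho\,(\code_k\,a)(\md_k\,a)$. For (2), $M$ is a modulus for $\gamma$, so $\run_{k+1}\,\gamma M\follows\gamma$ by Lemma \ref{lem:key}. This term denotes the value of a program by Lemma \ref{lem:reflection}.
\end{proof}

\section{Recovering proofs from stateful programs}
\label{sec:converse}

For the converse we must run a program on an implementation built from an arbitrary total chain, and prove in $\rca$ that the run terminates. The difficulty is that the correctness of the program is only assumed to be true, and may not be provable. We therefore need implementations which provably terminate on \emph{every} continuous argument, including arguments that misuse the register.

\begin{lem}
\label{lem:decode}
For each $k\geq 1$ there are partial recursive operators $\dec_k$ and $\theta_k$ for which $\rca$ proves:
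\begin{enumerate}
\item if $\tot_k(\beta)$, then $\dec_k(\beta)$ is an associate of a functional of type $[k]$,
\item applied to an associate of any $b$ of type $[k]$, the operator $\theta_k$ yields a total chain $\theta_k(b)$ of type $k$, which depends only on $b$.
\end{enumerate}
Moreover, it is true that $\dec_k(\beta)\follows\beta$ for total $\beta$, and that $\theta_k(b)=\code_k\,b$ whenever $b\follows e$ for some schedule $e$.
\end{lem}

Here we use $\dec_k(\beta)$ for the functional as well as its associate. It follows that every continuous functional has an implementation, and that $\theta_k(\dec_k(\beta))=\beta$.

\begin{proof}
We use induction on $k$. Let $\theta_1:=\code_1$, which gives a total chain for every $b$. Let $\dec_1$ be defined like $\run_1$, but with an unbounded search. Similarly, let
\begin{equation*}
\dec_{k+1}(\beta)\,b\,\pi:=\pair{\beta(t)(\alpha(t)),\max(\pi,t)}
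\end{equation*}
where $\alpha:=\theta_k(b)$ and $t$ is least with $\beta(t)(\alpha(t))\neq\bot$. By (2) at type $k$, this search provably terminates on every associate of every $b$, with a result that depends only on $b$. This gives (1). If $b\follows e$ then $\alpha=\code_k\,b$, so $\dec_{k+1}(\beta)\follows\beta$ as in Lemma \ref{lem:key}.

Now let $b$ have type $[k+1]$. For each finite chain $s=(s(0),\ldots,s(m))$ of type $k$, define
\begin{equation*}
o_s:=(b\,(\dec_k(s^+))\,0)|_m.
\end{equation*}
Call $n$ \emph{good} if there is a finite chain $(\tau(0),\ldots,\tau(n))$ of type $k+1$ such that $\tau(m)(s(m))=o_s$ for all $m\leq n$ and all finite chains $s$ of length $m+1$. This can be decided from finitely many values of $b$. The good numbers form an initial segment containing $0$, and $\tau$ is unique because every element of $D^m_k$ is the last entry of some $s$. Let $\theta_{k+1}(b)$ agree with $\tau$ on the good numbers. If there is a last good number $n$, let it continue as $(\tau(0),\ldots,\tau(n))^+$.

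We show in $\rca$ that this chain is total. By Lemma \ref{lem:density} we may assume that all numbers are good. Let $\beta$ be total and $\pair{v,t}:=b\,(\dec_k(\beta))\,0$. The computation of this pair from $\beta$ and an associate of $b$ reads only finitely much of $\beta$. So for large $n$, the finite chain $s:=(\beta(0),\ldots,\beta(n))$ has $o_s=v$, and then $\tau(n)(\beta(n))=v$.

Finally, suppose that $b\follows e$. Since $\dec_k(s^+)\follows s^+$, we have $o_s=(p_me_m)(s(m))$ for every $s$ of length $m+1$. So all numbers are good and $\theta_{k+1}(b)=\code_{k+1}\,b$.
\end{proof}

The same device shows that it is enough for an algorithm on chains to be provably terminating. Its extensionality need only be true.

\begin{lem}
\label{lem:collapse}
Let $\mathcal{S}$ be a theory extending $\rca$, and let $h$ be a partial recursive functional such that $\mathcal{S}$ proves that $h(\beta)$ is defined whenever $\tot_k(\beta)$. Suppose that $\Phi:\ct_k\to\N$ satisfies $h(\beta)=\Phi(\bar\beta)$ for all total $\beta$. Then $\Phi\in\ct_{k+1}$, and $\Phi$ is provably total in $\mathcal{S}$.
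\end{lem}

\begin{proof}
At stage $n$, consider the finite chains $s$ of length at most $n+1$ on which $h$ halts within $n$ steps, reading only $s$, with a result $v<n$. For each of them, assign the value $v$ to all $c\in D^n_k$ above the last entry of $s$. As long as no $c$ receives two values, this defines a table $\gamma(n)$, and these tables form a chain. At the first conflict, continue with the extension $(\cdot)^+$ of the finite chain built so far. Then $\gamma$ is primitive recursive.

Arguing in $\mathcal{S}$, if there is a conflict then $\gamma$ is total by Lemma \ref{lem:density}. If there is none, then for each total $\beta$ we have $\gamma(n)(\beta(n))=h(\beta)$ for large $n$. So $\mathcal{S}\vdash\tot_{k+1}(\gamma)$.

In fact no conflict occurs. If the last entries of $s$ and $s'$ both lie below $c$, take a total $d\sqsupseteq c$, and continue both $s$ and $s'$ with the entries $p_md$. This gives two total chains with supremum $d$, so the results for $s$ and $s'$ both equal $\Phi(\bar d)$. Hence $\bar\gamma=\Phi$.
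\end{proof}

We can now state the main result.

\begin{thm}[Characterisation]
\label{thm:main}
For every $k\geq 1$ and $\Phi\in\ct_{k+1}$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is provably total in $\rca$,
\item $\Phi$ is provably total in $\el$,
\item $\Phi$ is implemented by the value of a program of $\str$,
\item $\Phi$ is computed by a program of $\str$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two are equivalent by Lemma \ref{lem:classical}. They imply (3) by Theorem \ref{thm:extraction}, and (3) implies (4). Suppose that $P$ computes $\Phi$, and let $h(\beta)$ be the number that $P$ returns on $\dec_k(\beta)$. Since $|P|$ is denoted by a closed term of $\T$, it provably has a recursive associate. So by Lemma \ref{lem:decode}, $h$ is partial recursive and provably defined on all total chains. Since $\dec_k(\beta)$ implements $\bar\beta$, we have $h(\beta)=\Phi(\bar\beta)$. Now (1) follows from Lemma \ref{lem:collapse}.
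\end{proof}

At type three, the characterisation can be stated without reference to implementations.

\begin{cor}
\label{cor:three}
A functional $\Phi\in\ct_3$ is provably total in $\rca$ if and only if some program of $\str$ returns $\Phi(F)$ on $|t|$ whenever $t$ is a closed term of $\T$ denoting $F$.
\end{cor}

\begin{proof}
One direction is given by Theorem \ref{thm:main} and Proposition \ref{prop:pure}. Conversely, let $P$ be such a program and $\beta$ a total chain of type $2$. Let $a_\beta\in\ct_{[2]}$ call its argument on $0,1,2,\ldots$, threading the register, until the finite function $f$ formed by the first $n$ answers satisfies $\beta(n)(f)\neq\bot$, and then return this number. However the argument uses the register, the successive answers form a total function. So $\rca$ proves that this procedure terminates, and that $P$ returns a number $h(\beta)$ on $a_\beta$.

Let $a_{\beta,m}$ be the same procedure, except that it gives up and returns $0$ after $m$ calls. This is the value of a closed term of $\T$, denoting some $F_m$. We have $a_{\beta,m}\to a_\beta$ and $F_m\to\bar\beta$. By continuity of $|P|$ and $\Phi$ it follows that $h(\beta)=\Phi(\bar\beta)$, and Lemma \ref{lem:collapse} applies.
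\end{proof}

If we drop the requirement of provability, we obtain a version of Kleene's normal form theorem in all finite types.

\begin{cor}
\label{cor:while}
Every computable $\Phi\in\ct_{k+1}$, where $k\geq 1$, is computed by a single loop
\begin{equation*}
\lambda x.\ n:=0;\ \mathsf{while}\ Q\,x\,n=0\ \mathsf{do}\ n:=n+1;\ \mathsf{return}\ Q\,x\,n-1
\end{equation*}
whose test $Q$ is a program of $\str$.
\end{cor}

\begin{proof}
The construction in Lemma \ref{lem:collapse} gives a primitive recursive total chain $\gamma$ with $\bar\gamma=\Phi$. Let $Q\,x\,n$ be $1+\gamma(n)(\code_k(\up_k\,x)(n))$ if this is defined, and $0$ otherwise.
\end{proof}

In particular, bar recursion at every type is a stateful while loop, in the spirit of the suggestion in \cite[Section 7.2]{powell24}. Without state this fails already at the lowest type, by a theorem of Longley \cite{longley19}.

\section{The register cannot be replaced by pure functionals}
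\label{sec:necessary}

Howard's functional can be defined by unbounded search, so it leaves open whether a modest pure extension of $\T$ could play the role of the register. We now rule this out.

\begin{thm}
\label{thm:necessary}
For every $l\geq 0$ there is a functional $\Phi\in\ct_{l+3}$ which is provably total in $\el$ and computed by a program of $\str$, but which is not computable by S1--S9 relative to any $\Psi\in\ct_{l+2}$.
\end{thm}

\subsection{Perturbing a Kleene computation}

We need only the following facts about S1--S9 over $\ct$ (see \cite{longley-normann15}). A terminating computation $\{e\}(\vec x)=v$ on arguments of pure type has a wellfounded tree of subcomputations. A leaf inspects finitely much of the arguments of types $0$ and $1$. An S8 node returns $x_i(\psi)$, where $x_i$ has some type $j+2$ and $\psi=\lambda y^j.\{e'\}(y,\vec x)$. It has a child for every $y\in\ct_j$, and terminates only if all of these do. Any other node has at most two children, with the same arguments of positive type. Their indices and numerical arguments are determined by those of the node and by the value of the earlier child.

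Fix $\Psi\in\ct_{l+2}$ and a terminating computation $\{e\}(\Psi,0)$, where the \emph{input} $0$ is the zero functional in $\ct_{l+2}$. Up to the order of arguments, every node has the form $\{e'\}(\Psi,0,\vec y)$ with parameters $\vec y$ of type at most $l$. We call $\psi\in\ct_{l+1}$ a \emph{query} if some S8 node applies the input to $\psi$.

\begin{lem}
\label{lem:perturb}
Let $Z_n\in\ct_{l+2}$ be such that $Z_n(\psi_n)=0$ for large $n$ whenever $\psi_n$ converges to a query. Then for every node $\{e'\}(\Psi,0,\vec y)=v$ and all $\vec y_n\to\vec y$, for large $n$ the computation $\{e'\}(\Psi,Z_n,\vec y_n)$ either diverges or has value $v$.
\end{lem}

\begin{proof}
Induction on the tree. Leaves are clear, and at other nodes apart from S8 we apply the induction hypothesis to the children in turn. At an S8 node with argument $\psi$, let $\psi_n$ be the corresponding argument in the perturbed computation if the latter terminates, and $\psi$ otherwise. By the induction hypothesis, $\psi_n(y'_n)=\psi(y')$ for large $n$ whenever $y'_n\to y'$. Thus $\psi_n\to\psi$. If $\psi$ is passed to $\Psi$ or to a parameter, we conclude by continuity. If it is passed to the input, we use the assumption on $Z_n$.
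\end{proof}

\begin{lem}
\label{lem:queries}
There is a continuous map $w\mapsto\psi_w$ from $\ct_l$ to $\ct_{l+1}$ whose image contains all queries.
\end{lem}

\begin{proof}
Using a retraction, read $w$ as a finite sequence $w_1,\ldots,w_r$ in $\ct_l$, and follow a path from the root. At step $i$ we use $w_i$ to select a child, through a fixed continuous surjection onto $\ct_j$ at an S8 node and onto the finite set of children otherwise. At a leaf we stay where we are. Every node is reached by some $w$. Let $\psi_w$ be the query made at the final node, or the zero functional if it makes none.

Suppose that $w^n\to w$. By induction along the path, using Lemma \ref{lem:perturb} with $Z_n=0$ for the values of earlier children, the final node for $w^n$ eventually has the same form as that for $w$, and its parameters converge. Applying the same lemma to the children of this node gives $\psi_{w^n}\to\psi_w$.
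\end{proof}

\subsection{A functional that needs the register}

Our algorithm will turn the associate of one input into a point at which to query another. An associate can be arbitrarily slow, so this point can be larger than anything a given Kleene computation queries. The point must nevertheless be an extensional functional, and Lemma \ref{lem:decode} is what allows us to arrange this.

For $l\geq 1$ let $\XX:=\ct_{[l]}$, and write $\theta$ and $\dec$ for $\theta_l$ and $\dec_l$. Let $\nu(x)\in\ct_l$ be the functional determined by $\theta(x)$. The type $[l]$ has level $l$, so we can fix a $\T$-definable retraction $\ct_l\to\XX$ with section $\iota$. Let $\xi:\XX\to\XX$ be $\nu$ followed by this retraction. The important property of $\xi$ is that from $b$ we can compute an \emph{associate} of $\xi(b)$ which depends only on $b$. For $l=0$ let $\XX:=\N$ and let $\xi$ be the identity. In both cases, let $\YY$ be the space of continuous maps $\XX\to\N$.

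\begin{lem}
\label{lem:diagonal}
For every continuous map $w\mapsto\varphi_w$ from $\ct_l$ to $\YY$ there is $H\in\YY$ such that for each $w$, some $b\in\XX$ satisfies $\varphi_w(b)<H(\xi(b))$.
\end{lem}

\begin{proof}
For $l=0$ take $H(x):=\varphi_x(x)+1$. Let $l\geq 1$. From a total chain $\beta$ of type $l$ we can compute an associate of $\iota(\dec(\beta))$, and hence a total chain $\beta'$ determining this functional. Put $b_\beta:=\dec(\beta')$. Since $\theta\circ\dec$ is the identity, we have $\xi(b_\beta)=\dec(\beta)$ and $\theta(\xi(b_\beta))=\beta$. Define
\begin{equation*}
H(x):=\varphi_{\nu(x)}(b_{\theta(x)})+1
\end{equation*}
which is continuous in $x$. Given $w$, choose $\beta$ with $\bar\beta=w$. Then $H(\xi(b_\beta))=\varphi_w(b_\beta)+1$.
\end{proof}

We also need finite approximations within $\ct$. For $\eta\in\N^\N$ and a number $n$, let $r_\eta(n)$ be the least $i\leq n$ with $\eta(i)\neq 0$, or $n$ if there is none. Extend $r_\eta$ to all types, componentwise at products and by $r_\eta(f):=r_\eta\circ f\circ r_\eta$ at function types. This is definable in $\T$, and is the identity for $\eta=0^\omega$. We write $r_j$ for the case $\eta=0^j1^\omega$, so that $r_j(n)=\min(n,j)$. Then $r_j(x)\to x$ for all $x$. Each $r_j$ is idempotent, and its images $\XX_j\subseteq\XX$ and $\YY_j\subseteq\YY$ are finite and can be listed effectively.

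The disjoint union of $\XX\times\N^\N$ and $\YY\times\N^\N$ is a computable retract of $\ct_{l+1}$. So each $Z\in\ct_{l+2}$ restricts to a pair
\begin{equation*}
F:\XX\times\N^\N\to\N\qquad G:\YY\times\N^\N\to\N
\end{equation*}
and each continuous pair arises from the $Z$ obtained by composing it with the retraction. For a \emph{stage} $j\in\N$ we say that:\medskip
\begin{itemize}
\item a number $c<j$ is \emph{refuted} at $b\in\XX_j$ if $F(\xi(b),0^ci\,0^\omega)\neq F(\xi(b),0^\omega)$ for some $i\leq j$,\smallskip
\item $s\in\YY_j$ is \emph{alive} if there is no $b\in\XX_j$ such that $s(b)<j$ and $s(b)$ is refuted at $b$,\smallskip
\item $s\in\YY_j$ is \emph{split} if $G(s,0^\omega)\neq G(s,0^j1^\omega)$.\medskip
\end{itemize}
These notions depend only on the values of $Z$. We define
\begin{equation*}
\Phi(Z):=\begin{cases}1&\mbox{if at some stage $j$, every $s\in\YY_j$ that is alive is split,}\\ 0&\mbox{otherwise.}\end{cases}
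\end{equation*}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
We first give an algorithm for $\Phi$. From a total chain for $Z$, compute associates of $F$ and $G$. For $b\in\XX$, evaluate the associate of $F$ at $0^\omega$ and the associate of $\xi(b)$ described above, and let $m(b)$ be the number of zeros that are read. Thus $F(\xi(b),\cdot)$ is constant on all sequences that begin with $0^{m(b)}$. The number $m(b)$ does not depend on the associate of $b$, so $m\in\YY$, and we can compute an associate of $m$. No $c\geq m(b)$ is ever refuted at $b$. Since $r_j(m)(b)=\min(m(b),j)$ for $b\in\XX_j$, it follows that $r_j(m)$ is alive at every stage $j$.

Next, using associates of the two functionals
\begin{equation*}
\eta\mapsto G(r_\eta(m),0^\omega)\qquad\mbox{and}\qquad\eta\mapsto G(r_\eta(m),\eta)
\end{equation*}
compute $N$ such that both have the value $G(m,0^\omega)$ on all sequences that begin with $0^N$. Then $r_j(m)$ is not split at any stage $j\geq N$. So we obtain $\Phi(Z)$ by checking the stages $j<N$, which takes finitely many evaluations of $F$ and $G$. Every step applies an associate to associates of the appropriate types, so by Lemma \ref{lem:decode} the algorithm terminates provably in $\rca$. By Lemma \ref{lem:collapse} and Theorem \ref{thm:main}, $\Phi$ is provably total in $\el$ and is computed by a program of $\str$.

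Now suppose that $\Phi(Z)=\{e\}(\Psi,Z)$ for all $Z$. We have $\Phi(0)=0$, because at stage $j$ the constant function $j$ is alive and is not split. Let $\psi_w$ be given by Lemma \ref{lem:queries} for the computation $\{e\}(\Psi,0)$. If the retraction sends $\psi_w$ into $\YY\times\N^\N$, let $\varphi_w$ be its component in $\YY$, and otherwise let $\varphi_w$ be zero. Take $H$ as in Lemma \ref{lem:diagonal}. For $n\geq 1$, let $Z_n$ correspond to the following pair of functionals with values in $\{0,1\}$:
\begin{equation*}
\begin{aligned}
F_n(x,\eta)=1&\ \Leftrightarrow\ \mbox{$\eta(c)=n$ for some $c<H(x)$}\\
G_n(\varphi,\eta)=1&\ \Leftrightarrow\ \mbox{$\eta(n)=1$ and $r_n(\varphi)$ is alive at stage $n$ with respect to $F_n$.}
\end{aligned}
\end{equation*}
Both are continuous. At stage $n$ everything alive is split, so $\Phi(Z_n)=1$. Note also that at stage $n$, taking $i=n$ shows that every $c<\min(n,H(\xi(b)))$ is refuted at $b\in\XX_n$.

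We check that the $Z_n$ satisfy the assumption of Lemma \ref{lem:perturb}. After applying the retraction, a sequence converging to a query eventually lies in one of the two summands.\medskip
\begin{itemize}
\item Suppose that $(x_n,\eta_n)\to(x,\eta)$. For large $n$ we have $H(x_n)=H(x)$, and $\eta_n(c)=\eta(c)<n$ for all $c<H(x)$. So $F_n(x_n,\eta_n)=0$.\smallskip
\item Suppose that $(\varphi_n,\eta_n)\to(\varphi_w,\eta)$. Choose $b$ with $\varphi_w(b)<H(\xi(b))$ and let $b_n:=r_n(b)\in\XX_n$. Since $b_n\to b$, for large $n$ we have
\begin{equation*}
r_n(\varphi_n)(b_n)=\varphi_w(b)<\min(n,H(\xi(b_n))).
\end{equation*}
So $r_n(\varphi_n)$ is not alive at stage $n$, and $G_n(\varphi_n,\eta_n)=0$.\medskip
\end{itemize}
Lemma \ref{lem:perturb} applied to the root now gives $\Phi(Z_n)=\Phi(0)$ for large $n$, a contradiction.
\end{proof}

For $l=0$ and pure inputs, the algorithm above is a very short program: Both $m$ and $N$ are obtained by calling $\mathsf{use}$ from Example \ref{ex:modulus}.

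The Kleene computable functionals are closed under substitution, and include the terms of $\T$, unbounded search and Spector's bar recursion at all types \cite{longley-normann15,berger-oliva06}. Moreover, finitely many functionals can be coded by one of pure type. We therefore have:

\begin{cor}
There is no finite set of continuous functionals, computable or not, from which all functionals provably total in $\el$ can be defined using $\T$, unbounded search and Spector's bar recursion. With no added functionals, definability fails already at type three.
\end{cor}

\section{An extension to probabilistic programs}
\label{sec:coins}

We now add to the state a stream $\rho\in 2^\N$ of independent fair coin tosses, which is read by a constant $\coin:\nat\to\nat$ with value $\lambda i,\pi.\pair{\rho(i),\pi}$. This follows the proposal in \cite[Section 7.3]{powell24}, except that an outcome may be read more than once. The translation of a \emph{probabilistic program} is a term of $\T$ with the free variable $\rho$. Since $\coin$ mirrors $\rho$, Lemma \ref{lem:reflection} continues to hold for such terms.

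On the logical side, let $\wwkl$ be $\rca$ together with weak weak K\"onig's lemma: A binary tree has an infinite path, provided that for some $k$ it has at least $2^{n-k}$ nodes of length $n$ for every $n$.

\begin{thm}
\label{thm:coins}
For $\Phi\in\ct_3$ the following are equivalent:
\begin{enumerate}
\item $\Phi$ is provably total in $\wwkl$,
\item for each $c$ there is a probabilistic program which, on every implementation of every $F$, returns either $\Phi(F)+1$ or $0$, the latter with probability at most $2^{-c}$,
\item there is a probabilistic program which, on every implementation of every $F$, returns $\Phi(F)$ with probability at least $2/3$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Assume (3), and let $g(\rho,\beta)$ be the number returned on $\dec_2(\beta)$ with stream $\rho$. As in Theorem \ref{thm:main}, $\rca$ proves that this is defined for all $\rho$ and all total $\beta$. Consider the tree of binary strings $\sigma$ such that $g$ does not halt within $|\sigma|$ steps reading only $\sigma$ and $\beta$. It has no infinite path, so $\wwkl$ proves that at some length it contains less than an eighth of all strings. At the first such length, let $h(\beta)$ be the most frequent result, taking the least in case of a tie. The result $\Phi(\bar\beta)$ has frequency at least $2/3-1/8>1/2$, so $h(\beta)=\Phi(\bar\beta)$. Now (1) follows from Lemma \ref{lem:collapse}.

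Assume (1), witnessed by $\gamma$, and fix $c$. The proof may use weak weak K\"onig's lemma many times, on trees that depend on paths chosen earlier, and we account for all these uses at once. Split $\rho$ into infinitely many columns $\rho_0,\rho_1,\ldots\in 2^\N$. Let $i$ code a triple $(e,j,k)$, and put $R:=2^k(i+c+1)$. Let $T_n$ be the set of binary strings of length $n$ all of whose prefixes are accepted by machine $e$ with oracles $\beta,\rho_0,\ldots,\rho_{j-1}$. Let $V_i$ be the event that for some $n$:\medskip
\begin{itemize}
\item this machine halts on all strings of length at most $n$, and $|T_n|\geq 2^{n-k}$,\smallskip
\item none of $\rho_j,\ldots,\rho_{j+R-1}$ has its prefix of length $n$ in $T_n$.\medskip
\end{itemize}
Fix $\beta$ and the first $j$ columns. The numbers $n$ that satisfy the first condition form an initial segment. On this segment the second condition defines an increasing sequence of events, each of probability at most $(1-2^{-k})^R\leq 2^{-(i+c+1)}$. So for every $\beta$, the union of the $V_i$ has probability at most $2^{-c}$. This union is expressed by a formula $\exists n\,V(n,\beta,\rho)$ with $V$ quantifier-free. We claim that $\rca$ proves
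\begin{equation}
\label{eqn:random}
\tot_2(\beta)\Rightarrow\exists n\,\big(\gamma(n)(\beta(n))\neq\bot\vee V(n,\beta,\rho)\big).
\end{equation}

To see this, assume $\tot_2(\beta)$ and that no $V_i$ occurs. Let $\mathcal{M}$ be the definable class of functions that are recursive in $\beta$ and finitely many columns of $\rho$. The axioms of $\rca$ hold when function quantifiers are restricted to $\mathcal{M}$, since choice can be witnessed by search and we have induction for all formulas. So does weak weak K\"onig's lemma. Indeed, a tree in $\mathcal{M}$ that satisfies its hypothesis gives a triple $i$ for which the first condition holds for all $n$. As $V_i$ does not occur, at every length one of the $R$ columns is still in the tree, so one of them is an infinite path. Therefore $\tot_3(\gamma)$ holds in $\mathcal{M}$. The formula $\tot_2(\beta)$ is $\Pi^1_1$, so it also holds in $\mathcal{M}$, and we obtain $\gamma(n)(\beta(n))\neq\bot$ for some $n$.

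Apply Theorem \ref{thm:extraction}(1) to (\ref{eqn:random}) to obtain a term $t$. On input $a$, our program computes $\beta:=\code_2\,a$ and $n:=ta\rho$. It returns $\gamma(n)(\beta(n))+1$ if this is defined, and $0$ otherwise. Any nonzero answer is correct. The answer $0$ implies $V(n,\beta,\rho)$, and since $\beta$ does not depend on $\rho$, this has probability at most $2^{-c}$.
\end{proof}

The coins genuinely enlarge the class of functionals computed.

\begin{exa}[Splitting half of a level]
Say that $G\in\ct_2$ splits a binary string $\sigma$ if $G(\sigma 0^\omega)\neq G(\sigma 1^\omega)$. Let $\Theta(G):=1$ if for some $j$ it splits at least half of the strings of length $j$, and $\Theta(G):=0$ otherwise.

Given a total chain $\beta$ for $G$, the binary strings $\sigma$ with $\beta(|\sigma|)(\sigma)=\bot$ form a tree with no infinite path. Provably in $\wwkl$, we can find a length $n$ at which it contains less than half of all strings. Strings outside the tree are not split, so it suffices to check the lengths $j<n$. By Lemma \ref{lem:collapse} and Theorem \ref{thm:coins}, $\Theta$ is computed by a probabilistic program.

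Now let $K$ be a recursive binary tree which contains at least half of the strings of each length and has no recursive path (see \cite{yu-simpson90}). Let $G_n(\alpha):=1$ if the prefix of $\alpha$ of length $n$ is in $K$ and $\alpha(n)=1$, and let $G_n(\alpha):=0$ otherwise. Then $\Theta(G_n)=1$ for all $n$, while $\Theta(0)=0$. In a Kleene computation on input $0$ without an oracle, every query is recursive and so has a prefix outside $K$. Hence Lemma \ref{lem:perturb} applies to the $G_n$, and $\Theta$ is not Kleene computable.

Neither is $\Theta$ computed by a program of $\str$. Otherwise $\Theta=\bar\gamma$, where $\tot_3(\gamma)$ is provable in $\rca$ and so holds in the model of recursive functions. Let $\beta(n)$ be the table with value $0$ on those elements of $D^n_1$ that extend a finite sequence outside $K$, and $\bot$ elsewhere. This recursive chain is total in that model, so $\gamma(n)(\beta(n))\neq\bot$ for some $n$. But $\beta(n)$ has total extensions determining both $0$ and $G_n$, which is impossible.
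\end{exa}

\section{Directions for future work}
\label{sec:future}

We have identified two forms of state with two logical theories, and the identifications become visible only from type three onwards. We finish with two questions that our methods leave open.

\subsection{Probabilistic programs in all finite types}

The implication from (3) to (1) in Theorem \ref{thm:coins} holds at every type, with the same proof. For extraction we used that $\tot_2$ is preserved on passing to an inner model, and this argument is not available for $\tot_3$. We do not know whether the full equivalence holds at higher types, or whether it requires inputs to be sequential programs so that fresh coins can be allocated call by call.

\subsection{Pure inputs and efficiency}

Corollary \ref{cor:three} characterises provable totality at type three using only pure inputs. It would be interesting to find an analogue at all types, with inputs ranging over the total programs of PCF. In addition, the terms $\code_k$ enumerate entire finite domains, whereas the program of Example \ref{ex:modulus} records only the queries that are actually made. A stateful realizability interpretation in the style of \cite{powell24} that works directly with such records might give the same extraction theorem with far more efficient programs.

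\end{document}
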